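\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bO}{{\mathbf O}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\fpr}{\operatorname{fpr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\numberwithin{equation}{section}

\begin{document}

\title{Fixed point ratios of $p$-elements by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
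Guralnick, Mar\'oti, Mart\'{\i}nez Madrid, Moret\'o and Rizo showed that, with known exceptions, a transitive group generated by $p$-elements has a $p$-element fixing at most $1/(p+1)$ of the points. They deduced bounds for the number of orbits of a Sylow subgroup. We give a direct proof that uses no earlier estimate for fixed point ratios, and we correct one of the bounds.
\end{abstract}

\maketitle

\section{Introduction}

Let $x$ be an element of a finite group acting on a finite set $\Omega$. We write $\bC_\Omega(x)$ for the set of points that $x$ fixes, and we call
$$\fpr(x,\Omega)=\frac{|\bC_\Omega(x)|}{|\Omega|}$$
its fixed point ratio.

The problem of bounding this ratio for elements of prime order $p$ goes back to Jordan. Herzog and Praeger \cite{hp} showed by elementary means that a nontrivial Sylow subgroup of a transitive group fixes fewer than half of the points. Burness and Guralnick \cite{bg} determined the elements of order $p$ in primitive groups whose ratio exceeds $1/(p+1)$. Their long proof follows the O'Nan--Scott theorem and uses computer calculations. It also builds on the estimates of Liebeck and Saxl, of Lawther, Liebeck and Seitz, and of Burness, and through these on Aschbacher's theorem.

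Guralnick, Mar\'oti, Mart\'{\i}nez Madrid, Moret\'o and Rizo \cite{gmmmr} derived their main theorem from \cite{bg}. Our goal is to prove it directly. Let $\cA_p$ be the set of alternating groups $A_m$ with $p+1<m<p^2-p$. Let $\cE_p$ consist of $\cA_p$ and, when $p$ is a Mersenne prime, the group $\SL_2(p+1)$. Thus $\cE_2=\emptyset$ and $\cE_3=\{A_5\}$.

\begin{thmA}
Suppose that the prime $p$ divides the order of a transitive group $G\leq\operatorname{Sym}(\Omega)$. Let $P\in\operatorname{Syl}_p(G)$, and let $L=\bO^{p'}(G)$ be the subgroup generated by the $p$-elements.
\begin{enumerate}[(i)]
\item If $G=L$, then $\fpr(x,\Omega)\leq (p-1)/(2p-1)$ for some $p$-element $x$.
\item If $G=L$ has no quotient in $\cE_p$, then $\fpr(x,\Omega)\leq 1/(p+1)$ for some $p$-element $x$.
\item $P$ has at most $p|\Omega|/(2p-1)$ orbits.
\item Suppose that $L$ has no quotient in $\cA_p$.
\begin{enumerate}[(a)]
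\item $P$ has at most $2|\Omega|/(p+1)$ orbits, unless $p$ is a Mersenne prime and $\SL_2(p+1)$ is a quotient of $L$. In that case it has at most $3|\Omega|/(p+2)$ orbits.
\item $\fpr(x,\Omega)<2/(p+1)$ for some $p$-element $x$.
\end{enumerate}
\end{enumerate}
\end{thmA}

This is \cite[Theorem A]{gmmmr}, with (iii) and (iv) extended to $p=2$ and with one necessary correction. The exception in (iv)(a) is missing there, and the statement is false without it. Indeed, a Sylow $7$-subgroup of $\SL_2(8)$ has three orbits on nine points, and $3>2\cdot 9/8$.

Theorem A reduces quickly to the following statement.

\begin{thmB}
Let $T\leq\operatorname{Sym}(\Omega)$ be a transitive nonabelian simple group of order divisible by $p$. Then $T$ has a $p$-element $x$ with
$$\fpr(x,\Omega)\leq\begin{cases}1/(p+1)&\text{if } T\notin\cE_p,\\ (p-1)/(2p-1)&\text{if } T\in\cA_p,\\ 2/(p+2)&\text{if } T=\SL_2(p+1)\in\cE_p.\end{cases}$$
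\end{thmB}

The idea is to ask for more, namely for one element that meets the bound $1/(p+1)$ in all nontrivial transitive actions at once. Such an element of a subgroup $K$ meets the bound in every action of $T$ in which $K$ fixes no point. A congruence modulo $p$ usually absorbs one fixed point. So we can climb from $K$ to $T$ knowing only the maximal overgroups of $K$, and for groups of Lie type these will be parabolic.

We still use the classification of finite simple groups. Besides standard structure theory, we quote the list of $3$-transitive groups, a theorem of Manning, the smallest character degrees of the groups of Lie type, a theorem of Green, Lehrer and Lusztig, and data from the Atlas. We need no estimate for fixed point ratios, neither the O'Nan--Scott theorem nor Aschbacher's, and no new computation. Of course, we do not recover \cite{bg}, which treats every element of prime order.

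Several ideas are borrowed. Counting fixed points suborbit by suborbit is classical; compare \cite{hp}. Gluck \cite{gl} used induction through parabolic subgroups to bound character values. Lemma \ref{coprime}(a) is in \cite[Section 2]{bgmn} and is close to \cite{nav}. The idempotent argument in Lemma \ref{cyclic} is that of Scott \cite{sc}. The element in Proposition \ref{altlarge} and the passage from fixed points to orbits come from \cite{gmmmr}.

Section 2 contains the general lemmas. Sections 3, 4 and 5 treat the groups of Lie type, the alternating groups and the remaining groups, and together they prove Theorem B. We deduce Theorem A in Section 6 and close with some remarks in Section 7.

\section{Good elements}

The prime $p$ is fixed, all groups and sets are finite, and $T$ is always a nonabelian simple group of order divisible by $p$. We write $d(T)$ for the smallest degree of a nontrivial complex irreducible character of $T$.

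For a $p$-element $x$ acting on $\Omega$, put
$$e(x,\Omega)=|\Omega|-(p+1)|\bC_\Omega(x)|.$$
This number is additive over invariant subsets, and it equals $-p$ on a single point. It is always divisible by $p$, so
\begin{equation}\label{round}
e(x,\Omega)>-p\quad\text{implies}\quad \fpr(x,\Omega)\leq 1/(p+1).
\end{equation}

We call a $p$-element $x$ \emph{good in $K$} if $x\in K$ and $\fpr(x,\Omega)\leq 1/(p+1)$ for every transitive $K$-set $\Omega$ with $|\Omega|>1$. Passing to a system of blocks cannot decrease the ratio, so it suffices to test primitive actions. In particular, a $p$-element of a quasisimple group is good if its image in the simple quotient is good.

\begin{lem}\label{ascent}
Let $x$ be good in $K$.
\begin{enumerate}[(a)]
\item Suppose that $K$ acts on $\Omega$ with at most one fixed point and that $\fpr(x,\Omega)>1/(p+1)$. Then $K$ has a fixed point, and $\fpr(x,\Gamma)=1/(p+1)$ for every other orbit $\Gamma$.
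\item Suppose that $K$ lies in a unique maximal subgroup $M$ of $T$ and that $|T:M|\not\equiv1\pmod{p+1}$. Then $x$ is good in $T$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a) we have $e(x,\Omega)\leq -p$ by \eqref{round}. A fixed point of $K$ contributes $-p$ to this number, and every other orbit contributes at least $0$. This gives (a).

In (b), $K$ fixes one point of $T/M$ and no point in any other primitive action. If the bound failed on $T/M$, then by (a) all nontrivial $K$-orbits would have length divisible by $p+1$.
\end{proof}

\begin{lem}\label{coprime}
\begin{enumerate}[(a)]
\item If a nontrivial $p$-element $x\in\operatorname{Sym}(\Omega)$ normalizes a transitive $p'$-group $R$, then $\fpr(x,\Omega)\leq1/(p+1)$.
\item Let $x$ be a $p$-element and let $R$ be a normal $p'$-subgroup of $K=\langle x^K\rangle$. If $Rx$ is good in $K/R$, then $x$ is good in $K$.
\end{enumerate}
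\end{lem}

\begin{proof}
We use the standard facts on coprime action in \cite[Section 3E]{isa}. Put $n=|\Omega|$ and $f=|\bC_\Omega(x)|$. We may assume that $x$ fixes a point $\alpha$, and then $f=|\bC_R(x):\bC_{R_\alpha}(x)|$. For a prime $r$, choose $x$-invariant Sylow $r$-subgroups $S_0\leq S$ of $R_\alpha$ and $R$. Then
$$f_r=|\bC_S(x):\bC_{S_0}(x)|\leq|S:S_0|=n_r.$$
Hence $n/f$ is an integer greater than $1$. As $n\equiv f\not\equiv0\pmod p$, it is at least $p+1$.

For (b), note that in a primitive action of $K$ the element $x$ acts nontrivially and $R$ is trivial or transitive.
\end{proof}

If the permutation character of a transitive $T$-set $\Omega$ is $1+\sum_{\chi\neq1}m_\chi\chi$, then
\begin{equation}\label{char}
e(x,\Omega)=-p+\sum_{\chi\neq1}m_\chi\bigl(\chi(1)-(p+1)\chi(x)\bigr).
\end{equation}

\begin{lem}\label{tests}
A $p$-element $x$ is good in $T$ if one of the following holds.
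\begin{enumerate}[(a)]
\item $|T:H|\geq(p+1)|\bC_T(x)|$ for every proper subgroup $H$ containing $x$.
\item $\chi(1)>(p+1)|\chi(x)|$ for every nontrivial $\chi\in\Irr(T)$.
\end{enumerate}
\end{lem}

\begin{proof}
The number of fixed points of $x$ on $T/H$ is $|\bC_T(x)||x^T\cap H|/|H|\leq|\bC_T(x)|$, which gives (a). Part (b) follows from \eqref{char} and \eqref{round}.
\end{proof}

\begin{lem}\label{cyclic}
Suppose that $T\notin\cE_p$ has a cyclic Sylow $p$-subgroup $P=\langle x\rangle$. Put $C=\bC_T(P)$ and $N=\bN_T(P)$, and let $b$ be the largest degree of an irreducible character of $N/P$. If $b=1$ or $d(T)>(p+1)b$, then $x$ is good in $T$. This holds if $|C:P|\leq2$, and also if $C$ is abelian and $d(T)\geq|C|-2$.
\end{lem}

\begin{proof}
Suppose that the bound fails in a primitive action on $\Omega$. Put $\Delta=\bC_\Omega(x)$ and $f=|\Delta|$. By \eqref{round},
\begin{equation}\label{fail}
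|\Omega|\leq1+(p+1)(f-1),
\end{equation}
and in particular $f>1$. By Sylow's theorem, two points of $\Delta$ that are conjugate under $T$ are conjugate under $N$. The same holds for ordered pairs of points of $\Delta$.

Let $b=1$. Then $N$ induces a regular group on $\Delta$. Hence, for $\alpha\in\Delta$, the other $f-1$ points of $\Delta$ lie in different $T_\alpha$-orbits. Each of these orbits has length congruent to $1$ modulo $p$, and greater than $1$ by primitivity. By \eqref{fail} they all have length $p+1$, and there are no further orbits on $\Omega\setminus\{\alpha\}$. The element $x$ acts on each as a $p$-cycle, so $T_\alpha$ is $2$-transitive on each.

Manning's theorem \cite[Theorem 17.7]{wie} says the following about a primitive group that is not $2$-transitive: if a point stabilizer is $2$-transitive on an orbit of length greater than $2$, then it has a longer orbit. So $T$ is $2$-transitive, and hence $3$-transitive of degree $p+2$. The simple $3$-transitive groups are $A_m$ of degree $m$, $\SL_2(2^a)$ of degree $2^a+1$, and Mathieu groups of degree $11$, $12$, $22$, $23$ or $24$ \cite{cam}. Thus $T\in\cE_p$, a contradiction.

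Let $d(T)>(p+1)b$. Take a splitting $p$-adic ring $\mathcal O$ with residue field $F$. Restricting matrices to $\Delta\times\Delta$ and reducing them to $F$ defines a map
$$\operatorname{End}_{\mathcal OT}(\mathcal O\Omega)\to\operatorname{End}_{FN}(F\Delta).$$
It is a ring homomorphism, because the $P$-orbits outside $\Delta$ have length divisible by $p$. It is onto, by the remark about pairs. Now $F\Delta$ is a semisimple module for the $p'$-group $N/P$, with a trivial summand. So it has $t\geq1+(f-1)/b$ simple summands. Orthogonal idempotents lift \cite[Section 3]{the}, so $\mathcal O\Omega$ is a direct sum of $t$ nonzero submodules. The permutation character therefore has at least $t-1$ nontrivial constituents, counted with multiplicity. This gives $|\Omega|\geq1+(f-1)d(T)/b$, against \eqref{fail}.

For the last assertion, recall that $N/C$ is cyclic of order dividing $p-1$. If $|C:P|\leq2$, then $N/P$ is abelian. Suppose that $C$ is abelian and $b>1$. Then $b$ is the length of an $N$-orbit on $\Irr(C/P)$, so $b$ divides $p-1$ and $b<|C:P|$. If $b=p-1$, then $|C|\geq p(p+1)$, as $|C:P|\neq p$. Otherwise $p-b\geq3$ and $|C|\geq p(b+1)$. In both cases $(p+1)b\leq|C|-3$.
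\end{proof}

We can now state what will be proved by induction. The Tits group is counted as sporadic. The groups $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ are regarded as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$.

\begin{thm}\label{good}
Let $T\notin\cE_p$. Then $T$ has a good element if it is of Lie type in characteristic different from $p$, or is $\PSL_2(p)$ or $\PSU_3(3)$, or is alternating with $(T,p)\neq(A_6,3)$, or is sporadic.
\end{thm}

For $\PSL_2(p)$ this is Lemma \ref{cyclic}, since $C=P$. In the next three sections we assume Theorem \ref{good} for all groups smaller than $T$.

\section{Groups of Lie type}

Let $T$ be of Lie type over $\mathbb F_q$ in characteristic $r$. Let $B=US$ be a Borel subgroup, where $U\in\operatorname{Syl}_r(T)$ and $S$ is a torus. Rank means $BN$-rank. Our reference for the structure of $T$ is \cite{gls}, and we use two facts in particular.
\begin{enumerate}
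\item[(F1)] Every maximal subgroup containing $U$ is parabolic, and $U$ lies in exactly one member of each class of parabolic subgroups \cite[Section 2.6]{gls}.
\item[(F2)] The positive nonsimple root subgroups lie in $U'$, unless $T$ is $\Sp_{2\ell}(2)$, $F_4(2)$ or $G_2(3)$ \cite[Lemma 7]{how}.
\end{enumerate}
The values of $d(T)$ are in \cite{tz} and \cite{lu}.

The defining characteristic needs no induction.

\begin{prop}\label{defining}
Theorem B holds if $r=p$ and $T$ is not $\PSL_2(p)$, $\PSL_2(4)$ or $\PSL_3(2)$.
\end{prop}

\begin{proof}
Apart from the excluded groups, $d(T)>p+1$. Let $G\geq T$ be the group of adjoint type, and let $X\subseteq T$ be its set of regular unipotent elements. By the theorem of Green, Lehrer and Lusztig, every $\psi\in\Irr(G)$ has average value $0$ or $\pm1$ on $X$ (see \cite[Section 8.3]{car}).

Let $1\neq\chi\in\Irr(T)$ lie under $\psi$. Since $X$ is $G$-invariant, $\chi/\chi(1)$ and $\psi/\psi(1)$ have the same average on $X$. This average is at most $1/d(T)$. By \eqref{char}, the average of $e(x,\Omega)$ over $x\in X$ exceeds $-p$, and \eqref{round} applies to some $x$.
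\end{proof}

From now on $r\neq p$. The induction starts from the next two lemmas.

\begin{lem}\label{borel}
Suppose that $p$ divides $|B|$. Suppose also that $T$ has rank one, or is $\PSL_3(q)$, $\Sp_4(q)$ or $G_2(q)$ with $q=p+1\geq4$. Then $T$ has a good element, unless $T=\SL_2(p+1)$. In that case an element of order $p$ has ratio at most $2/(p+2)$ in every nontrivial transitive action.
\end{lem}

\begin{proof}
In rank one, let $x\in S$ have order $p$. Here $S$ acts faithfully by scalars on $U/\Phi(U)$. In rank two, let $x=\prod_{\beta>0}h_\beta(\lambda)$, where $\lambda\in\mathbb F_q^\times$ has order $p$. This element acts as $\lambda^{2j}$ on each root subgroup of height $j$. In both cases $[U,x]=U$, by (F2) in rank two. So $x$ is good in $U\langle x\rangle$ by Lemma \ref{coprime}(b).

Suppose that $\fpr(x,\Omega)>1/(p+1)$ in a primitive action. By (F1) and Lemma \ref{ascent}(a), $\Omega$ is a class of parabolic subgroups, and $x$ has ratio $1/(p+1)$ on every nontrivial $U$-orbit. The orbit of the member containing the opposite Borel subgroup can be identified with the unipotent radical $Q$ of a standard maximal parabolic subgroup. Hence $|Q:\bC_Q(x)|=p+1$.

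This index is $q$ for $\PSL_2(q)$. For the other groups it is at least $q^2>p+1$; in rank two, note that $Q$ contains root subgroups of heights $1$ and $2$. So $T=\SL_2(p+1)$, and $x$ fixes two of the $p+2$ points of $\Omega$.
\end{proof}

The following small cases are postponed to Section 5:
\begin{equation}\label{list}
\begin{array}{ll}
p=2:&\PSL_2(7),\ \PSL_3(3),\ \PSp_4(3),\ G_2(3);\\
p=3:&\PSU_3(5),\ \PSL_3(5),\ \PSp_4(5),\ G_2(5),\ \PSU_4(2),\ \PSU_5(2);\\
p=5:&\PSL_5(2),\ \Sp_6(2),\ \Omega_8^+(2);\\
p=7:&{}^3D_4(2).
\end{array}
\end{equation}

\begin{lem}\label{aniso}
Suppose that $T\notin\cE_p$ is not in \eqref{list}, and that $p$ divides the order of no proper parabolic subgroup. Then $T$ has a good element.
\end{lem}

\begin{proof}
The order formulas leave three possibilities.

First, $p=2$ and $T=\PSL_2(q)$ with $q\equiv3\pmod4$, so $q\geq11$. For an involution $x$, the character table gives $|\chi(x)|\leq2\chi(1)/(q-1)$ when $\chi\neq1$. Thus Lemma \ref{tests}(b) applies.

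Second, $p=3$ and $T=\PSU_3(q)$ with $q\equiv2,5\pmod9$, so $q\geq11$. An element $x$ of order $3$ has centralizer of order $(q+1)^2$, whence $|\chi(x)|\leq q+1$. As $d(T)=q^2-q>4(q+1)$, the same lemma applies.

Third, $p$ is odd and the order $k$ of $q$ modulo $p$ is as in Table \ref{tori}. The cyclotomic polynomial $\Phi_k$ occurs only once in the order formula, so a Sylow $p$-subgroup $P$ is cyclic \cite[Theorem 4.10.2]{gls}. By the Borel--Tits theorem, $C=\bC_T(P)$ has order prime to $r$. It is therefore a maximal torus, of order bounded as in the table.

The bound given for $d(T)$ fails for three groups. Of these, $\PSL_3(2)$ has $C=P$, the group $\PSL_4(2)\cong A_8$ lies in $\cE_5$, and $\PSL_4(3)$ has $|C|=20$ and $d(T)=26$. In all other cases $d(T)\geq|C|-2$, except possibly in the third row. So Lemma \ref{cyclic} applies outside that row.

In the third row, $\bN_T(P)$ centralizes a $p'$-subgroup $Z\leq C$ of index $c=(q^{\ell-1}+1)/(q+1)$. The characters of $C/P$ in one orbit agree on $Z$, so $b\leq c/p$. Hence $(p+1)b\leq4c/3<d(T)$, and Lemma \ref{cyclic} applies again.
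\end{proof}

\begin{table}[ht]
\small
$$\begin{array}{llll}\hline
T&k&|C|\leq&d(T)\geq\\ \hline
\PSL_\ell(q),\ \ell\geq3&\ell&(q^\ell-1)/(q-1)&(q^\ell-q)/(q-1)\\
\PSU_\ell(q),\ \ell\text{ odd}&2\ell&(q^\ell+1)/(q+1)&(q^\ell-q)/(q+1)\\
\PSU_\ell(q),\ \ell\geq4\text{ even}&2\ell-2&q^{\ell-1}+1&(q^\ell-1)/(q+1)\\
\PSp_{2\ell}(q),\ \ell\geq1&2\ell&(q^\ell+1)/(2,q-1)&(q^\ell-1)/(2,q-1)\\
\Omega_{2\ell+1}(q),\ \ell\geq3,\ q\text{ odd}&2\ell&q^\ell+1&q^\ell\\
\mathrm P\Omega^-_{2\ell}(q),\ \ell\geq4&2\ell&q^\ell+1&q^\ell\\
\mathrm P\Omega^+_{2\ell}(q),\ \ell\geq4&2\ell-2&(q^{\ell-1}+1)(q+1)&(q^{\ell-1}+1)(q+1)\\
{}^2B_2(q)&4&q+\sqrt{2q}+1&(q-1)\sqrt{q/2}\\
{}^2G_2(q)&2,6&q+\sqrt{3q}+1&q^2-q\\
G_2(q)&3,6&q^2+q+1&q^2+q+1\\
{}^3D_4(q)&12&q^4-q^2+1&q^4\\
{}^2F_4(q)&6,12&(\sqrt q+1)^4&q^4\\
F_4(q)&8,12&q^4+1&q^8\\
E_6(q);\ {}^2E_6(q)&9,12;\ 12,18&(q+1)^6&q^{10}\\
E_7(q)&14,18&(q+1)^7&q^{16}\\
E_8(q)&15,20,24,30&(q+1)^8&q^{28}\\ \hline
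\end{array}$$
\caption{Primes dividing no proper parabolic subgroup}\label{tori}
\end{table}

We come to the inductive step.

\begin{prop}\label{step}
If $T\notin\cE_p$ is not in \eqref{list}, then $T$ has a good element.
\end{prop}

\begin{proof}
By the two lemmas we may assume that $T$ has rank at least two and that $p$ divides the order of a proper parabolic subgroup.

\smallskip
\emph{Step 1: The choice of a parabolic subgroup.}
For an end node $s$ of the diagram, let $M=QL$ be the maximal parabolic subgroup obtained by deleting $s$, and put $L_0=\bO^{r'}(L)$. Every proper connected subdiagram misses an end node, and every prime dividing $|S|$ divides the order of a rank one section. So we can choose $s$ such that $p$ divides $|L_0/\bZ(L_0)|$.

By induction $L_0$ is quasisimple and has a good element $x$, unless $L_0/\bZ(L_0)$ is one of
$$\PSL_2(2),\ \PSL_2(3),\ \PSU_3(2),\ \Sp_4(2),\ \SL_2(p+1),\ \PSL_2(5)\ (p=3),\ \PSL_4(2)\ (p=5).$$
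Suppose that this happens for every possible choice of $s$. The diagrams then show that $T$ is in \eqref{list}, or is covered by Lemma \ref{borel}, or is $\PSL_3(2)$ with $p=3$. The last group is covered by Lemma \ref{borel} as $\PSL_2(7)$. So we may assume that $x$ exists. Let $t$ be the node adjacent to $s$. We also write $s$ and $t$ for representatives of the corresponding reflections, with $t\in L_0$.

\smallskip
\emph{Step 2: $x$ is good in $K=QL_0$.}
By Lemma \ref{coprime}(b) it is enough to show that $K$ is perfect, for then $K=\langle x^K\rangle$. When (F2) applies, $K/K'$ is generated by the image of the simple root subgroup $X_s$. This image is trivial because $X_s^t$ is a positive nonsimple root subgroup.

The group $G_2(3)$ does not arise here. For $F_4(2)$, the composition factors of $Q/\Phi(Q)$ have dimensions $6$ and $8$. For $\Sp_{2\ell}(2)$, either $Q$ is the indecomposable orthogonal module for $\Sp_{2\ell-2}(2)$, or its composition factors are a natural module for $\SL_\ell(2)$ and its exterior square. In each case $[Q,L_0]=Q$, as required.

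\smallskip
\emph{Step 3: $x$ is good in $T$.}
Let $M^-=Q^-L$ be opposite to $M$. As in Step 2, $x$ is good in $K^-=Q^-L_0$. Both $K$ and $K^-$ contain Sylow $r$-subgroups of $T$. Suppose that $\fpr(x,\Omega)>1/(p+1)$ in a primitive action. By (F1) and Lemma \ref{ascent}(a), $\Omega$ is the class of $M$, it contains $M^-$, and $x$ has ratio exactly $1/(p+1)$ on every nontrivial $K$-orbit. The $K$-orbit of $M^-$ has length $|Q|$, so $p+1$ is a power of $r$.

Let $\Gamma$ be the $K$-orbit of $M^s$, and let $\overline\Gamma$ be the set of $Q$-orbits on $\Gamma$. Since $U=(U\cap U^s)Q$, the group $U$ stabilizes the $Q$-orbit of $M^s$. So $|\overline\Gamma|$ is prime to $r$. Since $s$ and $t$ do not commute in the Weyl group, the points $M^s$ and $M^{st}$ of $\Gamma$ lie in different $B$-orbits. So $|\overline\Gamma|>1$. As $x$ is good in $K$,
$$\frac1{p+1}=\fpr(x,\Gamma)\leq\fpr(x,\overline\Gamma)\leq\frac1{p+1}.$$
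Thus $p+1$ divides $|\overline\Gamma|$, a contradiction.
\end{proof}

\section{Alternating groups}

\begin{lem}\label{altstep}
Put $a=p$ if $p$ is odd and $a=4$ if $p=2$. Let $m-a\geq\max\{5,a\}$, and let $x_0$ be good in $A_{m-a}$. If $y$ has order $p$ and its support consists of the other $a$ points, then $x=x_0y$ is good in $A_m$.
\end{lem}

\begin{proof}
Let $K=A_{m-a}\times\langle y\rangle$. In a primitive action of $K$, either $y$ acts trivially, or $\langle y\rangle$ is regular and $A_{m-a}$ acts trivially. So $x$ is good in $K$. We need only consider the action of $A_m$ on the cosets $\Omega$ of a maximal subgroup $H\geq K$. As $H$ contains a $3$-cycle, it is not primitive on the $m$ points.

If $H$ is transitive, then the support of $A_{m-a}$ lies in one block. So $m=2a=2p$, and $\Omega$ is the set of partitions into two halves. The element $x$ fixes only one of these, and \eqref{round} applies.

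Otherwise $\Omega$ is the set of $j$-subsets, where $j\in\{a,p\}$. The group $K$ fixes at most two of them, and these contribute at least $-2p$ to $e(x,\Omega)$. The subsets that meet the support of $y$ in exactly one point form a $K$-invariant set on which $x$ has no fixed point. They contribute at least $a(m-a)\geq2p$. Every other orbit contributes at least $0$.
\end{proof}

\begin{prop}\label{altlarge}
Let $p\geq5$ and $m=kp+j$, where $k\geq1$ and $0\leq j<p$. A product $x$ of $k$ disjoint $p$-cycles has ratio at most $\max\{1/(p+1),j/m\}$ in every nontrivial transitive action of $A_m$.
\end{prop}

\begin{proof}
We use induction on $m$. For $m=p$ apply Lemma \ref{cyclic}, with $C=P$. For $j=0$ and $k>1$ apply Lemma \ref{altstep}. For $j>0$, the element $x$ lies in the maximal subgroup $A_{m-1}$. This subgroup fixes no point in any primitive action except the natural one, where the ratio is $j/m$. As $(j-1)/(m-1)\leq j/m$, the result follows.
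\end{proof}

We always have $j/m\leq(p-1)/(2p-1)$. If $A_m\notin\cA_p$, then $j\leq k$, and so $j/m\leq1/(p+1)$. This settles the alternating groups for $p\geq5$.

For $p=2$, Lemma \ref{altstep} reduces Theorem \ref{good} to $5\leq m\leq8$, and $A_5\cong\PSL_2(5)$ and $A_6\cong\PSL_2(9)$ were treated in Section 3. For $p=3$ it reduces the theorem to $7\leq m\leq9$.

\section{Small groups and the proof of Theorem B}

To finish Theorem \ref{good} we must consider the sporadic groups, the list \eqref{list}, the groups $A_7$ and $A_8$ for $p\leq3$, and the groups $A_9$ and $\PSU_3(3)$ for $p=3$. The subgroups and centralizer orders below are from the Atlas \cite{atlas}; see also \cite{wil}.

Most cases follow from Lemma \ref{ascent}(b), with $K$ as in Table \ref{up}. In each row $K$ has a good element, by induction and Lemma \ref{coprime}(b). The subgroup $K$ is maximal, except in $\PSp_4(5)$ and $\Sp_6(2)$, where its only maximal overgroup is $M=K.2$. In each row $|T:M|\not\equiv1\pmod{p+1}$.

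\begin{table}[ht]
\small
$$\begin{array}{lllr|lllr}\hline
T&p&K&|T:M|&T&p&K&|T:M|\\ \hline
A_7&2,3&\PSL_2(7)&15&M_{24}&*&M_{23}&24\\
A_8&2,3&A_7&8&J_1&*&\PSL_2(11)&266\\
G_2(3)&2&\PSL_2(13)&3888&J_2&2,5&A_5&10080\\
\PSU_3(3)&3&\PSL_2(7)&36&J_2&3,7&\PSU_3(3)&100\\
\PSU_3(5)&3&A_7&50&J_3&*&\PSL_2(19)&14688\\
\PSL_3(5)&3&31{:}3&4000&HS&*&M_{11}&5600\\
\PSp_4(5)&3&\PSL_2(25)&300&McL&*&M_{11}&113400\\
G_2(5)&3&2^3.\PSL_3(2)&4359375&Suz&3,5,7,13&G_2(4)&1782\\
\PSU_5(2)&3&\PSL_2(11)&20736&Ru&*&\PSL_2(29)&11980800\\
\PSL_5(2)&5&31{:}5&64512&Co_3&*&M_{23}&48600\\
\Sp_6(2)&5&\PSU_4(2)&28&Co_2&*&M_{23}&4147200\\
\Omega_8^+(2)&5&\Sp_6(2)&120&Co_1&*&Co_2&98280\\
M_{11}&*&\PSL_2(11)&12&Fi_{22}&*&M_{12}&679311360\\
M_{12}&*&M_{11}&12&Fi_{23}&*&2.Fi_{22}&31671\\
M_{22}&*&\PSL_2(11)&672&Fi_{24}'&*&Fi_{23}&306936\\
M_{23}&*&M_{22}&23&&&&\\ \hline
\end{array}$$
\caption{A star stands for all primes dividing $|K|$}\label{up}
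\end{table}

In the following cases $|P|=p$ and $|C:P|\leq2$, so Lemma \ref{cyclic} applies:
$$M_{22},\ HS,\ McL\ (p=7);\qquad M_{23}\ (p=23);\qquad J_1\ (p=7,19);\qquad J_3\ (p=17);$$
$$Suz\ (p=11);\qquad Fi_{22}\ (p=13);\qquad Fi_{23}\ (p=17,23);\qquad Fi_{24}'\ (p=29).$$

In Table \ref{cent}, let $x$ be a $p$-element with smallest centralizer. The table gives an upper bound $u$ for $(p+1)|\bC_T(x)|$ and a lower bound $v$ for the index of a proper subgroup containing $x$. Since $u\leq v$, Lemma \ref{tests}(a) applies. Recall that $\PSp_4(3)\cong\PSU_4(2)$.

\begin{table}[ht]
\small
$$\begin{array}{llrr|llrr}\hline
T&p&u&v&T&p&u&v\\ \hline
A_9&3&36&36&Fi_{22}&7&336&3510\\
\PSU_4(2)&2&24&27&{}^2F_4(2)'&\text{all}&432&1600\\
\PSU_4(2)&3&36&36&He&\text{all}&2016&2058\\
{}^3D_4(2)&7&392&819&O'N&\text{all}&12960&122760\\
Suz&2&96&1782&HN,\ Ly,\ Th&\text{all}&10^5&10^6\\
Ru&13&728&4060&J_4&\text{all}&10^8&10^8\\
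Co_1&13&2184&98280&\mathbb B,\ \mathbb M&\text{all}&10^9&10^{10}\\ \hline
\end{array}$$
\caption{Small centralizers}\label{cent}
\end{table}

There remain $\PSL_2(7)\cong\PSL_3(2)$ and $\PSL_3(3)$, with $p=2$. An element of order $4$, respectively $8$, lies in no nonparabolic maximal subgroup. It fixes one point and one line of the projective plane, so it is good. This proves Theorem \ref{good}.

\begin{proof}[Proof of Theorem B]
For $T\in\cE_p$ use Lemma \ref{borel} and Proposition \ref{altlarge}. When $p=3$, note that $A_5\cong\SL_2(4)$ and that the two bounds agree. For $T\notin\cE_p$ use Theorem \ref{good} and Proposition \ref{defining}. These cover all simple groups, since $A_6\cong\PSL_2(9)$, $\PSL_2(4)\cong\PSL_2(5)$ and $\PSL_3(2)\cong\PSL_2(7)$.
\end{proof}

\section{Proof of Theorem A}

Observe that all three bounds in Theorem B are at most $(p-1)/(2p-1)<1/2$.

\begin{prop}\label{prim}
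Let $G\leq\operatorname{Sym}(\Omega)$ be a nontrivial primitive group generated by its $p$-elements. If $G\notin\cE_p$, then $\fpr(x,\Omega)\leq1/(p+1)$ for some $p$-element $x$.
\end{prop}

\begin{proof}
Let $N$ be a minimal normal subgroup of $G$; it is transitive. If $N$ is a $p'$-group, use Lemma \ref{coprime}(a). If $N$ is a $p$-group, it is regular, and any $1\neq x\in N$ will do. So let $N=T_1\times\dots\times T_k$ with $T_i\cong T$. Fix $\alpha\in\Omega$, and let $R_i$ be the projection of $N_\alpha$ to $T_i$.

Suppose that $R_i=T_i$ for some $i$. Then $T_i\cap N_\alpha$ is normal in $T_i$, hence in $N$, and so it is trivial. Thus $T_i$ is semiregular, and we are done.

Otherwise $\Omega$ maps $N$-equivariantly onto $\prod T_i/R_i$. Choose $x_i\in T_i$ by Theorem B for the action on $T_i/R_i$, and put $x=x_1\cdots x_k$. Then
$$\fpr(x,\Omega)\leq\prod_i\fpr(x_i,T_i/R_i).$$
This suffices if $T\notin\cE_p$. If $k>1$, then some $p$-element permutes the factors nontrivially. So $k\geq p$, and the product is at most $2^{-p}\leq1/(p+1)$.

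Finally let $k=1$ and $T\in\cE_p$. Then $\operatorname{Out}(T)$ is a $p'$-group, so $G=T\times\bC_G(T)$. As $G\neq T$, the group $\bC_G(T)$ is transitive. Hence $T$ is regular, and any nontrivial $p$-element of $T$ will do.
\end{proof}

We now prove Theorem A. Let $\Omega_1,\dots,\Omega_h$ be the orbits of $L$. They are permuted transitively by $G$, and they are nontrivial because $L\neq1$. Choose a maximal block system of $L$ on $\Omega_1$, and translate it by elements of $G$ to the other orbits. The resulting primitive quotients $L/N_i$ are isomorphic and generated by $p$-elements. By Proposition \ref{prim} and Theorem B there are $p$-elements $x_i\in L$ with $\fpr(x_i,\Omega_i)\leq c$, where
$$c=\frac1{p+1},\qquad\frac{p-1}{2p-1}\qquad\text{or}\qquad\frac2{p+2},$$
according as $L/N_1$ is outside $\cE_p$, in $\cA_p$, or equal to $\SL_2(p+1)\in\cE_p$. When $G=L$ we have $h=1$, and this gives (i) and (ii).

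We may conjugate $x_i$ into $P$ within $L$. Its nontrivial cycles have length at least $p$, so $P$ has at most $|\Omega_i|(1+(p-1)c)/p$ orbits on $\Omega_i$. Summing over $i$, the number of orbits of $P$ is at most
$$\frac{2|\Omega|}{p+1},\qquad\frac{p|\Omega|}{2p-1}\qquad\text{or}\qquad\frac{3|\Omega|}{p+2},$$
respectively. The first bound is at most each of the other two, and the third is at most the second when $p\geq3$. This proves (iii) and (iv)(a).

In (iv)(b), suppose first that $L/N_1\notin\cE_p$. By the orbit-counting lemma, the average of $\fpr(x,\Omega)$ over $x\in P$ is at most $2/(p+1)$. The identity exceeds this value, so some element falls below it. Otherwise $L/N_1\cong\SL_2(p+1)$, and $L/\bigcap N_i$ is a direct power of this simple group. So there is a $p$-element $x$ with nontrivial image in every $L/N_i$. These images generate Sylow subgroups of order $p$, and Lemma \ref{borel} gives $\fpr(x,\Omega)\leq2/(p+2)<2/(p+1)$. Theorem A is proved.

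\section{Examples and further questions}

The natural action of $A_{2p-1}$, for odd $p$, attains the bounds in (i) and (iii), as observed for (i) in \cite{gmmmr}. The action of $\SL_2(p+1)$ on $p+2$ points attains the second bound in (iv)(a). The estimates for Sylow numbers in \cite[Theorem C]{gmmmr} use only (i) and (ii), so they too no longer depend on \cite{bg}.

Good elements need not exist in the defining characteristic. In $A_6\cong\PSL_2(9)$, every element of order $3$ fixes half of the points in one of the two actions of degree $6$. This is why Proposition \ref{defining} takes an average.

Part (ii) implies that a simple $3$-transitive group of degree $p+2$ lies in $\cE_p$, and we know no proof of this that avoids the classification. It would be interesting to decide whether (i) and (iii) can be proved without it.

\end{document}
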